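\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\title{Near-Linear Time Approximation by Tensor Trains\\ and Tree Networks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mahankali, Woodruff and Zhang showed that, for a tensor $A$ with $q$ modes, one can find a tensor train of rank $O(\frac{qk}{\eps}\log\frac{q}{\delta})$ whose error is, with probability $1-\delta$, within a factor $1+\eps$ of the best error at rank $k$. The leading term of their running time is $O(q\cdot\nnz(A))$, and their theorem covers all tree tensor networks. We give a short, self-contained proof of this theorem, by an induction that deletes one leaf of the tree. It uses two facts about matrices, which follow from a variance computation and from the Eckart--Young theorem. The main tool of the original proof, a subspace embedding for contracted tensor networks, is not needed. We also remove the logarithm from the rank, which for tensor trains becomes $\lceil (q-1)k/\eps\rceil$.
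\end{abstract}

\section{Introduction}

Random sketching gives very fast algorithms for low rank approximation of matrices. One can hash the rows or the columns of a matrix $A$ into a few buckets in time proportional to $\nnz(A)$, the number of its nonzero entries, and the hashed matrices are enough to find a nearly optimal approximation~\cite{CW17}.

This paper concerns the same task for a tensor $A\in\R^{n\times\cdots\times n}$ with $q$ modes. The counterpart of a product of two thin matrices is then a network of small tensors, arranged along a path or a tree.

\begin{definition}[Tree Network]
Let $\calT=(V,E)$ be a tree. A \textbf{network $X$ of rank $k$} on $\calT$ assigns to every vertex $v$ a tensor $X_v$, called its \textbf{factor}. The factor has a mode of dimension $k$ for each edge at $v$, and one more mode, which we call \textbf{open}. The network represents a tensor with one mode per vertex, also written $X$:
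\[
X\big((i_v)_{v\in V}\big)=\sum_{\alpha\in[k]^E}\ \prod_{v\in V}X_v\big(i_v,(\alpha_e)_{e\ni v}\big).
\]
We allow open modes of dimension $1$, and leave them out when counting the modes of $X$.
\end{definition}

\begin{definition}[Tensor Train \cite{Ose11}]
A \textbf{tensor train} is a network on a path with $q$ vertices, all of whose open modes have dimension $n$.
\end{definition}

Given $A$, $\calT$ and $k$, let $\OPT$ be the infimum of $\|B-A\|_F$ over the networks $B$ of rank $k$ on $\calT$, where $\|\cdot\|_F^2$ is the sum of the squared entries. A \emph{bicriteria} algorithm competes with $\OPT$ but may return a network of larger rank.

\subsection{Our Contributions}

We give a simpler proof of the main theorem of Mahankali, Woodruff and Zhang~\cite[Theorem~1 and Appendix~B]{MWZ24}, with a slightly better rank. For tensor trains the statement is as follows (see also Table~\ref{tab:results}).

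\begin{theorem}[Theorem~\ref{thm:tree} for a Path]\label{thm:train}
Let $A\in\R^{n\times\cdots\times n}$ have $q\ge2$ modes, let $k\ge 1$, and let $\eps,\delta\in(0,1)$. In time $O(q\cdot\nnz(A))+n\cdot\poly(\frac{qk}{\eps\delta})$ one can compute the factors of a tensor train $X$ of rank $\lceil(q-1)k/\eps\rceil$ such that, with probability at least $1-\delta$,
\[
\|X-A\|_F\le(1+\eps)\,\OPT .
\]
\end{theorem}

Theorem~\ref{thm:tree} gives the same guarantee for every tree with $m=O(q)$ edges and maximum degree $d$. The rank is $\lceil mk/\eps\rceil$, and the running time is $O(q\cdot\nnz(A))+n\cdot(\frac{qk}{\eps\delta})^{O(d)}$, as in~\cite{MWZ24}. The fixed-parameter, hardness and robust-loss results of that paper are separate, and we do not treat them.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Work & Running Time & Approximation Factor & Rank\\ \hline
\cite{Ose11} & $n^{O(q)}$ & $\sqrt{q-1}$ & $k$\\ \hline
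\cite{MWZ24} & $O(q\cdot\nnz(A))+n\cdot\poly(qk/(\eps\delta))$ & $1+\eps$ & $O((qk/\eps)\log(q/\delta))$\\ \hline
Theorem~\ref{thm:train} & $O(q\cdot\nnz(A))+n\cdot\poly(qk/(\eps\delta))$ & $1+\eps$ & $\lceil(q-1)k/\eps\rceil$\\ \hline
\end{tabular}
\caption{Guarantees relative to the best tensor train of rank $k$.}
\label{tab:results}
\end{table}

\paragraph{Deleting a Leaf.}
We solve a slightly more general problem, in which a known matrix acts on each open mode of the network before it is compared with $A$. Suppose the factor at a leaf has been chosen, with $t$ columns, and flatten all tensors along the mode of that leaf. However the network is completed, its columns lie in one known space of dimension at most $t$. An ordinary matrix sketch of this mode therefore preserves the error of all completions at once. The sketched mode is small, so we fuse it with the mode of the neighboring vertex. The result is an instance of the \emph{same problem} on a smaller tree, with no more nonzero entries than before. The induction needs to know nothing about how this instance arose.

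\paragraph{Choosing the Factor at the Leaf.}
We sketch the columns of the flattening and keep the top $t$ singular vectors. Projecting any matrix of rank $k$ onto them increases its squared error by a factor of at most $1+k/t$, apart from the distortion of the sketch. We pay this once per edge, so $t=\lceil mk/\eps\rceil$ is enough.

\subsection{Comparison to Prior Work}

Our algorithm is that of~\cite{MWZ24}, written recursively and with a truncated SVD in place of a random sign matrix. The order of processing and the two sketches per vertex are theirs. So is the device of absorbing a change of basis into the next factor of the unknown optimum, which is close to the iterative existential argument of Song, Woodruff and Zhong~\cite{SWZ19}. The analysis differs in three ways.
\begin{enumerate}
\setlength\itemsep{0.1em}
\item At each vertex, \cite{MWZ24} compares the current solution with the original tensor, and so must show that the composition of all earlier sketches embeds the contracted subtrees. This uses the Johnson--Lindenstrauss moment property, its behavior under Kronecker products and composition~\cite{AKK20}, and its link to approximate matrix multiplication~\cite{KN14}. We compare each instance only with the next one, and never analyze a product of sketches.
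\item The rank in~\cite{MWZ24} comes from sketching a regression problem whose design matrix is a Kronecker product. This needs moment bounds, subspace embeddings and a regression theorem for a sign matrix tensored with an identity. The deterministic Lemma~\ref{lem:truncate} replaces all of these, and this is why the logarithm disappears.
\item The only result from sketching that we use is Lemma~\ref{lem:sketch}, and we prove it in full.
\end{enumerate}
Both lemmas rest on known ideas. Lemma~\ref{lem:sketch} is the affine embedding theorem of Clarkson and Woodruff~\cite{CW17}, proved by the second moment method of~\cite{MM13,NN13}. Lemma~\ref{lem:truncate} adapts the averaging of singular values that Feldman, Schmidt and Sohler~\cite{FSS13} and Cohen et al.~\cite{CEM15} used to show that a truncated SVD preserves projection costs. Our contribution is the reduction of the tensor theorem to these two statements.

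\appendix
\section*{Contents of the Appendices}
\begin{itemize}
\setlength\itemsep{0.1em}
\item Section~\ref{sec:prelim} proves the two matrix lemmas.
\item Section~\ref{sec:tree} gives the algorithm and proves the theorem for all trees.
\item Section~\ref{sec:related} describes other related work.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $M^\dagger$ for the pseudoinverse of $M$, so that $MM^\dagger$ is the orthogonal projection onto its column span. The singular values of $M$ are $\sigma_1\ge\sigma_2\ge\cdots$, padded with zeros, and $[M]_t$ is its SVD truncated to $t$ terms. The Eckart--Young theorem says that $\|M-N\|_F^2\ge\sum_{i>k}\sigma_i^2$ whenever $N$ has rank at most $k$. We use $\otimes$ for the Kronecker product and $\langle\cdot,\cdot\rangle$ for the entrywise inner product. As usual, running times assume exact arithmetic, and the SVD of an $a\times b$ matrix is charged $O(ab\min(a,b))$ operations.

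\subsection{Countsketch Matrices}

\begin{definition}[Countsketch \cite{CCF04}]
A \textbf{Countsketch} matrix has independent columns, each of which is a uniformly random standard basis vector times an independent uniformly random sign.
\end{definition}

\begin{lemma}[Affine Embedding]\label{lem:sketch}
Let $F$ and $A$ be fixed matrices with equally many rows, where $F$ has rank at most $r$. Let $S$ be a Countsketch matrix with $s\ge2(r+1)^2/(\eta^2\rho)$ rows. With probability at least $1-\rho$,
\[
(1-\eta)\|FZ-A\|_F^2\le\|S(FZ-A)\|_F^2\le(1+\eta)\|FZ-A\|_F^2\qquad\text{for all }Z.
\]
\end{lemma}

\begin{proof}
The symmetric matrix $\Delta=S^TS-I$ has zero diagonal. Its entries above the diagonal are uncorrelated, with mean $0$ and variance $1/s$. So for every fixed $G$,
\begin{equation}\label{eq:variance}
\Ex\langle\Delta,G\rangle^2=\frac1s\sum_{i<j}(G_{ij}+G_{ji})^2\le\frac2s\|G\|_F^2 .
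\end{equation}
Let the columns of $U$ be an orthonormal basis for the column span of $F$. Write $(I-UU^T)A=\lambda H$, where $\lambda=\|(I-UU^T)A\|_F$ and $\|H\|_F\le1$. Every matrix $FZ-A$ has the form $UY-\lambda H$ and has squared norm $\|Y\|_F^2+\lambda^2$. Applying $S$ changes the squared norm by
\[
\langle U^T\Delta U,YY^T\rangle-2\langle U^T\Delta H,\lambda Y\rangle+\lambda^2\langle\Delta,HH^T\rangle .
\]
By Cauchy--Schwarz, this is at most $\Gamma\cdot(\|Y\|_F^2+\lambda^2)$ in absolute value, where
\[
\Gamma^2=\|U^T\Delta U\|_F^2+2\|U^T\Delta H\|_F^2+\langle\Delta,HH^T\rangle^2 .
\]
Apply~\eqref{eq:variance} to each entry $x^T\Delta y=\langle\Delta,xy^T\rangle$ of the two matrices, and to the last term. This gives $\Ex\,\Gamma^2\le\frac2s(r^2+2r+1)\le\eta^2\rho$. By Markov's inequality, $\Gamma\le\eta$ with probability at least $1-\rho$.
\end{proof}

\subsection{Projecting onto the Top Singular Vectors}

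\begin{lemma}[Truncation]\label{lem:truncate}
Let $M$ be a matrix, $\Pi$ an orthogonal projection, and $t\ge k$. Let $P$ be the orthogonal projection onto the column span of $[\Pi M]_t$. Then every $N$ of rank at most $k$ with $\Pi N=N$ satisfies
\[
\|PN-M\|_F^2\le\Big(1+\frac kt\Big)\|N-M\|_F^2 .
\]
\end{lemma}

\begin{proof}
The columns of $N$ and $PN$ lie in the range of $\Pi$. Replacing $M$ by $\Pi M$ therefore lowers both squared norms by the same amount, and we may assume $M=\Pi M$. Let $Q=I-P$, and let $\sigma_i$ be the singular values of $M$, so that those of $QM$ are $\sigma_{t+1},\sigma_{t+2},\dots$. Then
\[
\|PN-M\|_F^2-\|N-M\|_F^2=\|QM\|_F^2-\|QN-QM\|_F^2
\le\sum_{i=t+1}^{t+k}\sigma_i^2
\le\frac kt\sum_{i=k+1}^{t+k}\sigma_i^2
\le\frac kt\|N-M\|_F^2 .
\]
The equality is the Pythagorean theorem. The first and last inequalities are Eckart--Young, for $QM$ and for $M$. The middle one compares the $k$ smallest of $t$ numbers with their total.
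\end{proof}

\section{Approximation by Tree Networks}\label{sec:tree}

We will induct on the following problem. The original one is the case where every $D_v$ is an identity matrix.

\begin{problem}\label{prob:general}
An instance consists of a tree $\calT=(V,E)$, a matrix $D_v\in\R^{a_v\times b_v}$ for each $v\in V$, and a tensor $A$ with a mode of dimension $a_v$ for each $v\in V$. Find a network $X$ on $\calT$, with open dimensions $b_v$, for which
\[
\cost(X)=\Big\|\Big(\bigotimes_{v\in V}D_v\Big)X-A\Big\|_F^2
\]
is small. Here $D_v$ acts on mode $v$.
\end{problem}

\subsection{Warm-up: Tensor Trains without Sketching}

Lemma~\ref{lem:truncate} alone shows that the TT-SVD algorithm of~\cite{Ose11}, run with rank $t\ge k$, has squared error at most $(1+k/t)^{q-1}\|B-A\|_F^2$ for every train $B$ of rank $k$. For $q=1$ the algorithm returns $A$. Otherwise it flattens $A$ along the first mode, takes an orthonormal basis $U$ for the column span of $[A]_t$, fuses the first two modes of $U^TA$, and recursively finds a train $Y$ for that tensor. After the same fusion, $U^TB$ is a shorter train of rank $k$. Since $\|UY-A\|_F^2$ and $\|Y-U^TA\|_F^2$ differ by a nonnegative amount that does not depend on $Y$, induction and Lemma~\ref{lem:truncate} give
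\[
\|UY-A\|_F^2\le(1+k/t)^{q-2}\|UU^TB-A\|_F^2\le(1+k/t)^{q-1}\|B-A\|_F^2 .
\]

Two steps here are too slow. The SVD of $A$ is expensive, so we will compute $U$ from a sketch. Also, $U^TA$ can be $t$ times denser than $A$, so we will recurse on $\|SUY-SA\|_F^2$ instead, for a Countsketch matrix $S$. The matrices $D_v$ in Problem~\ref{prob:general} are there to hold $SU$.

\subsection{A Bicriteria $(1+\eps)$-Approximation for Every Tree}

Let $v$ be a leaf of $\calT$ and $p$ its neighbor. We view tensors on $\calT$ as matrices whose rows are indexed by mode $v$. With $D=D_v$ and $K=\bigotimes_{u\ne v}D_u$, we then have $\cost(X)=\|DXK^T-A\|_F^2$.

Let $C\in\R^{b_v\times t}$, and let $Y$ be a network on $\calT-v$ whose open mode at $p$ has dimension $t\,b_p$. Split this mode into modes of dimensions $t$ and $b_p$, use the first for the edge $pv$, and place $C$ at $v$. This gives a network on $\calT$. If we view $Y$ as a matrix with $t$ rows, the new network represents the matrix product $CY$, and we denote it so.

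\begin{algorithm}[ht]
\caption{$\textsc{Fit}(\calT,A,(D_u)_u)$. The parameters $s\ge t$ stay fixed throughout the recursion.}
\label{alg:fit}
\begin{algorithmic}[1]
\State If $\calT$ is a single vertex $v$, \Return $D_v^\dagger A$.
\State Pick a leaf $v$ with neighbor $p$. Let $D=D_v$, and flatten $A$ along mode $v$.
\State Draw fresh independent Countsketch matrices $R$ and $S$, each with $s$ rows.
\State $M\gets AR^T$
\State $W\gets$ the $s\times t$ matrix of top right singular vectors of $DD^\dagger M$\label{line:W}
\State $C\gets D^\dagger MW$ \Comment{the factor at $v$}
\State $A'\gets SA$, with its row mode fused into mode $p$
\State $D'_p\gets(SDC)\otimes D_p$, and $D'_u\gets D_u$ for $u\ne v,p$
\State $Y\gets\textsc{Fit}(\calT-v,A',(D'_u)_u)$
\State \Return $CY$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:tree}
Let $A\in\R^{n\times\cdots\times n}$ have $q\ge2$ modes, let $k\ge1$, and let $\eps,\delta\in(0,1)$. Let $\calT$ be a tree with $m=O(q)$ edges and maximum degree $d$, in which $q$ vertices carry the modes of $A$ and the others have open dimension $1$. Set
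\[
t=\Big\lceil\frac{mk}{\eps}\Big\rceil,\qquad
\eta=\frac{\eps}{18m},\qquad
\rho=\frac{\delta}{2m},\qquad
s=\Big\lceil\frac{2(t+1)^2}{\eta^2\rho}\Big\rceil .
\]
Then Algorithm~\ref{alg:fit}, started with every $D_u=I$, returns a network $X$ of rank $t$ on $\calT$ such that $\|X-A\|_F\le(1+\eps)\OPT$ with probability at least $1-\delta$. It takes time $O(q\cdot\nnz(A))+n\cdot(\frac{qk}{\eps\delta})^{O(d)}$.
\end{theorem}

\begin{proof}
Every edge of the output has dimension $t$ by construction. Let $\kappa=\frac{1+\eta}{1-\eta}$ and $\gamma=\kappa^2(1+k/t)$. We prove the following by induction on $j$.

\begin{claim}
Fix an instance of Problem~\ref{prob:general} on a tree with $j$ edges, and a network $B$ of rank $k$ for it. With probability at least $1-2j\rho$, the output of \textsc{Fit} has cost at most $\gamma^j\cost(B)$.
\end{claim}

For $j=0$ the algorithm solves a least squares problem exactly. Let $j\ge1$, and write $\cost'$ for the cost in the instance passed to the recursive call.

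\paragraph{A competitor on the smaller tree.}
Define
\[
N=DBK^T,\qquad J=(DC)^\dagger,\qquad P=DCJ,\qquad B'=JDB .
\]
Since $v$ is a leaf, $N$ has rank at most $k$. Also, $B'$ is a network of rank $k$ on $\calT-v$: contract the $t\times k$ matrix $JDB_v$ into the factor $B_p$, and fuse the new mode of dimension $t$ into the open mode at $p$. We have $\cost(B)=\|N-A\|_F^2$ and $\cost(CB')=\|PN-A\|_F^2$.

Let $\Pi=DD^\dagger$. The matrix $DC=\Pi MW$ has the same column span as $[\Pi M]_t$, and $P$ is the orthogonal projection onto this span. Since $\Pi N=N$, Lemma~\ref{lem:truncate} applies to $NR^T$ and $M=AR^T$, and gives
\begin{equation}\label{eq:truncate}
\|(PN-A)R^T\|_F^2\le(1+k/t)\,\|(N-A)R^T\|_F^2 .
\end{equation}
By Lemma~\ref{lem:sketch} for $N^T$ and $A^T$, with probability at least $1-\rho$ the sketch $R$ preserves $\|ZN-A\|_F^2$ within a factor $1\pm\eta$ for all $Z$ simultaneously. Taking $Z=P$ and $Z=I$ turns~\eqref{eq:truncate} into
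\begin{equation}\label{eq:right}
\cost(CB')\le\kappa\,(1+k/t)\cost(B).
\end{equation}

\paragraph{The recursive call.}
Fix $R$, and with it $C$ and $B'$. By the definitions of $A'$ and $D'_p$, every network $Y'$ for the smaller instance satisfies
\[
\cost(CY')=\|DC\,Y'K^T-A\|_F^2,\qquad \cost'(Y')=\|S(DC\,Y'K^T-A)\|_F^2 .
\]
The matrix $DC$ has $t$ columns and does not depend on $S$. So by Lemma~\ref{lem:sketch}, with probability at least $1-\rho$,
\begin{equation}\label{eq:left}
(1-\eta)\cost(CY')\le\cost'(Y')\le(1+\eta)\cost(CY')\qquad\text{for all }Y'.
\end{equation}
Now fix $S$ as well. By induction, the recursive call returns $Y$ with $\cost'(Y)\le\gamma^{j-1}\cost'(B')$, except with probability at most $2(j-1)\rho$. When this bound, \eqref{eq:right} and~\eqref{eq:left} all hold,
\[
\cost(CY)\le\frac{\cost'(Y)}{1-\eta}\le\gamma^{j-1}\,\frac{\cost'(B')}{1-\eta}\le\gamma^{j-1}\kappa\cost(CB')\le\gamma^j\cost(B).
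\]
A union bound proves the claim.

Since $\kappa\le1+3\eta$, we have $\gamma^m\le\exp(6m\eta+mk/t)\le e^{4\eps/3}\le4^\eps\le(1+\eps)^2$. Thus, for each $B$ of rank $k$, the output satisfies $\|X-A\|_F\le(1+\eps)\|B-A\|_F$ with probability at least $1-\delta$. Letting $\|B-A\|_F$ decrease to $\OPT$ gives the error bound.

\paragraph{Running time.}
Store the current tensor as a list of $\nnz(A)$ records, each a position and a value, with the convention that values at the same position add. To form $AR^T$, we add each record, with a sign, to one entry of $M$. To form $A'$, we change two indices and a sign in each record. Both take $O(\nnz(A))$ time (Remark~\ref{rem:hash} explains how to access $R$).

If $c\le d$ neighbors of $u$ have been deleted, then $D_u=F\otimes I$, where $F$ is $s^c\times t^c$ and the identity has order $n$ or $1$. We store only $F$, and use $D_u^\dagger=F^\dagger\otimes I$. The matrices $M$, $\Pi M$, $C$ and $DC$ have at most $ns^d$ rows and $s$ columns, and $S$ has at most $ns^d$ columns. So all other work in one call takes $n\cdot s^{O(d)}$ time. There are $m+1=O(q)$ calls, and $s=\poly(\frac{qk}{\eps\delta})$.
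\end{proof}

Theorem~\ref{thm:train} is the case $m=q-1$, $d\le2$.

\begin{remark}[Long Column Indices]\label{rem:hash}
Like~\cite{MWZ24}, we have charged constant time per record for applying $R$, although a column index consists of up to $m$ numbers. Standard fingerprinting justifies this, with words just long enough to address the memory. Let $z=\nnz(A)\ge1$. For each mode $u$, draw a table $g_u$ of independent random strings of $\lceil\log_2(mz^2/\delta)\rceil$ bits, one per index. Keep with each record the XOR of the strings $g_u(i_u)$ over its current indices. A call changes only modes $v$ and $p$, so, with a new table for the fused mode, each XOR is updated in constant time.

Removing $g_v(i_v)$ from the XOR gives a key for the column of the record. We radix sort the keys in $O(z+m/\delta)$ time, and draw one column of $R$ per distinct key. The positions of the records do not depend on the tables. Hence the probability that, in some call, two different occupied columns share a key is at most $\delta/2$. This is absorbed by running the algorithm with $\delta/2$ in place of $\delta$.
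\end{remark}

\begin{remark}[The Original Algorithm]\label{rem:original}
The algorithm of~\cite{MWZ24} uses no truncated SVD. In line~\ref{line:W} it takes $W$ to be a scaled random sign matrix with $t=O(\frac{qk}{\eps}\log\frac q\delta)$ columns. Our induction covers this choice too, given the following matrix result~\cite[Theorem~3.1]{CW09}. Let $G$ and $H$ be fixed, with $G$ of rank at most $k$, and let $W$ be a random sign matrix whose number of columns is a sufficiently large multiple of $k\log(1/\rho)/\xi$. Then with probability at least $1-\rho$,
\[
\|HW(GW)^\dagger G-H\|_F^2\le(1+\xi)\min_Z\|ZG-H\|_F^2 .
\]
Apply this with $G=NR^T$, $H=\Pi M$ and $\xi=\eps/m$, and redefine $J=(GW)^\dagger$, so that $P=DCJ=HW(GW)^\dagger$. Taking $Z=I$ and adding $\|(I-\Pi)M\|_F^2$ to both sides gives~\eqref{eq:truncate} with $\eps/m$ in place of $k/t$. This was the only step that used the choice of $J$. The rest of the proof is unchanged, except that we take $\rho=\delta/(3m)$ to allow for one more failure event per call.
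\end{remark}

\section{Additional Related Work}\label{sec:related}

Sequential SVD gives an $O(\sqrt q)$-approximation without increasing the rank~\cite{Ose11,Gra10}. Huber, Schneider and Wolf~\cite{HSW17} analyzed a randomized version, and~\cite{MWZ24} observed that it reaches error $(1+\eps)\OPT$ at a larger rank. Two-sided sketching has been developed for tensor trains by Kressner, Vandereycken and Voorhaar~\cite{KVV23}, and for trees by Bucci and Verzella~\cite{BV24}. Sketches that are themselves tensor trains are analyzed in~\cite{CDF26,CEMT26}. The rounding guarantee in~\cite{CDF26} loses a factor of at least $q-1$ in the squared error. We know of no earlier proof of the near-linear time $(1+\eps)$ guarantee other than that of~\cite{MWZ24}.

The principle behind our warm-up, that truncating to a larger rank does little harm to any competitor of small rank, also appears in the agnostic learning of matrix product states and tree network states~\cite{BBK25,CMS26,CC26}. There it is used to bound the additive loss in overlap with a quantum state.

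\end{document}
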